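# Equitable factorizations below the modular orientation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasanvand proved that every (3k−3)-edge-connected graph satisfying a certain degree condition has an equitable factorization into k factors. A recent orientation theorem of Jafari lowers 3k−3 to 2k. We show that the problem depends only on parities, and obtain three stronger results under a degree condition that is also necessary.

- It suffices that the graph has k−1 edge-disjoint spanning trees, which is best possible. In particular, edge-connectivity 2k−2 suffices.
- If no degree is an odd multiple of k, edge-connectivity k−2 suffices, which is best possible. For these graphs we also give an exact characterization with no connectivity assumption.
- For arbitrary degrees, edge-connectivity (1+ε)k suffices if there are at most $e^{c(\varepsilon)k}$ vertices.

The method also proves Gupta's co-density conjecture.

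## 1. Introduction

Graphs are finite and may have loops and parallel edges. A loop contributes 2 to the degree $d(v)$. Throughout, $G=(V,E)$ is a graph and $k\ge2$ is an integer. For $X\subseteq V$, let $\partial X$ be the set of edges with exactly one end in $X$.

An *equitable $k$-factorization* of $G$ is a decomposition into spanning subgraphs $G_1,\dots,G_k$ such that $|d_{G_i}(v)-d(v)/k|<1$ for all $v$ and $i$.

### Previous results

Extending work of Thomassen [20] on regular graphs, Hasanvand [8] proved that $G$ has an equitable $k$-factorization if it is $(3k-3)$-edge-connected or has $2k-2$ edge-disjoint spanning trees, provided that

$$|E|\equiv\sum_{v\in Z}d(v)\pmod k\quad\text{for some }Z\subseteq V.\tag{Z}$$

In [9] he characterized the admissible degree sequences for graphs of sufficiently high edge-connectivity. In particular, he showed that edge-connectivity $10(k-1)$ suffices when $\sum_v\operatorname{dist}(d(v),k\mathbb Z)\ge k-1$.

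These proofs use orientations with prescribed out-degrees modulo $k$. Jafari [12] recently proved that $k$ edge-disjoint spanning trees suffice for such orientations. Inserting this into the argument of [8] gives the best bounds previously available under (Z): **$k$ spanning trees, or edge-connectivity $2k$**. (For $k=2$, the bound $3k-3$ is smaller.) For orientations, $2k$ cannot be lowered when $k\ge11$ is odd, by the examples of Han, Li, Wu and Zhang [7].

### New results

For $X\subseteq V$, consider the condition

$$|\partial X|+\sum_{v\in X}|d(v)-k\,b(v)|\ \ge\ k\quad\text{for all }b:X\to\mathbb Z\text{ with }\sum_{v\in X}b(v)\text{ odd}.\tag{$C_X$}$$

Every $(C_X)$ is necessary for an equitable $k$-factorization (Lemma 6). Call $G$ *$k$-admissible* if $(C_V)$ holds.

Admissibility depends only on the degrees and is easy to test. Let $b_0(v)$ be an integer nearest to $d(v)/k$, and put $m_v=|d(v)-kb_0(v)|$. If $\sum b_0(v)$ is odd, admissibility says that $\sum m_v\ge k$. Otherwise it says that $\sum m_v\ge2\max m_v$.

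Condition (Z) implies admissibility. Indeed, put $\sigma_v=-1$ on $Z$ and $\sigma_v=1$ elsewhere. Then $\sum\sigma_vd(v)\equiv0\pmod{2k}$. Hence $\sum\sigma_v(d(v)-kb(v))\equiv k\pmod{2k}$ whenever $\sum b(v)$ is odd, and $(C_V)$ follows.

**Theorem 1.** *Suppose that $G$ has $k-1$ edge-disjoint spanning trees, as every $(2k-2)$-edge-connected graph does. Then $G$ has an equitable $k$-factorization if and only if it is $k$-admissible.*

**Theorem 2.** *Suppose that no degree of $G$ is an odd multiple of $k$. Then $G$ has an equitable $k$-factorization if and only if $(C_X)$ holds for every $X\subseteq V$. In particular, it has one if it is $k$-admissible and $(k-2)$-edge-connected.*

**Theorem 3.** *For every $\varepsilon>0$ there is $c>0$ such that, for all $k$, every $k$-admissible graph with edge-connectivity at least $(1+\varepsilon)k$ and at most $e^{ck}$ vertices has an equitable $k$-factorization.*

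In all three theorems the factors can be chosen so that their sizes differ by at most one. The number $k-1$ in Theorem 1, the number $k-2$ in Theorem 2, and the leading coefficient 1 in Theorem 3 are best possible (Section 7).

We also improve the parity factorization theorems of [8]. Let $T\subseteq V$ have even size. A *$T$-join* is an edge set whose odd-degree vertices are exactly the vertices of $T$. A *$T$-cut* is a set $\partial X$ with $|X\cap T|$ odd.

**Theorem 4.** *Let $|T|$ be even. Suppose that $d(v)\equiv k\pmod2$ for $v\in T$, that $d(v)$ is even for $v\notin T$, and that every $T$-cut has at least $2k-2$ edges. Then $G$ decomposes into $T$-joins $G_1,\dots,G_k$ with $|d_{G_i}(v)-d(v)/k|<2$ for all $v$ and $i$.*

The bound in [8] is $3k-2$, and Naserasr's extension [16] of Jafari's theorem lowers it to $2k$.

For $k=3$, Theorem 4 shows that every 9-regular graph of odd-edge-connectivity at least 5 decomposes into three 3-factors. Thomassen [20] proved this for odd-edge-connectivity at least 7, and for 5 assuming Tutte's 3-flow conjecture.

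Finally, we obtain Gupta's co-density conjecture [6]. To our knowledge only partial results were known; see [1].

**Theorem 5.** *Let $G$ be loopless with minimum degree at least $k+1$. Suppose that, for every $X\subseteq V$ of odd size at least 3, at least $k(|X|+1)/2$ edges have an end in $X$. Then $E$ can be partitioned into $k$ edge covers.*

## 2. Results used without proof

**(A) Tree packing** (Nash-Williams [17], Tutte [21]). A graph has $m$ edge-disjoint spanning trees if and only if every partition of its vertices into $p$ parts has at least $m(p-1)$ crossing edges. This holds in every $2m$-edge-connected graph.

**(B) The Goldberg–Seymour theorem** (Chen, Jing and Zang [3]). A loopless graph has a proper $k$-edge-colouring if its maximum degree is at most $k-1$ and every vertex set $Y$ of odd size spans at most $k(|Y|-1)/2$ edges.

**(C) The $T$-join polyhedron** (Edmonds and Johnson [5]). If $x\in\mathbb R_{\ge0}^E$ has sum at least 1 on every $T$-cut, there is a random $T$-join $J$ with $\Pr[e\in J]\le x_e$ for all $e$.

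**(D) Negatively correlated trees** (Chekuri, Vondrák and Zenklusen [2]). If $y$ is a convex combination of incidence vectors of spanning trees, there is a random spanning tree $F$ with $\Pr[e\in F]=y_e$ for all $e$, and $\Pr[S\subseteq F]\le\prod_{e\in S}y_e$ for all $S\subseteq E$.

**(E) Cut counting** (Karger and Stein [13]). Suppose that an $n$-vertex graph has edge-connectivity at least $\ell>0$, and let $\alpha$ be a positive integer. Then at most $n^{2\alpha}$ cuts have size at most $\alpha\ell$.

Theorems 1 and 4 use only (A). Theorems 2 and 5 use only (B).

## 3. Reduction to parity

A *colouring* is an arbitrary map $E\to\{1,\dots,k\}$. Write $d_i(v)$ for the degree of $v$ in colour $i$. Colour $i$ is *odd at $v$* if $d_i(v)$ is odd. Define

$$\omega(v)=\operatorname{dist}(d(v),2k\mathbb Z)\in\{0,\dots,k\}.$$

Then $\omega(v)\equiv d(v)\pmod2$, and $k-\omega(v)$ is the distance from $d(v)$ to the nearest odd multiple of $k$.

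Write $d(v)=qk+s$ with $0\le s<k$. In an equitable colouring, $s$ colours have degree $q+1$ at $v$, and the others have degree $q$. So exactly $\omega(v)$ colours are odd at $v$.

**Lemma 6.** *If $G$ has an equitable $k$-factorization, then every $(C_X)$ holds. Moreover, in any graph, $(C_X)$ implies*

$$|\partial X|+\sum_{v\in A}(k-\omega(v))+\sum_{v\in X\setminus A}\omega(v)\ge k\quad\text{for all }A\subseteq X\text{ with }|A|\text{ odd}.\tag{1}$$

*Proof.* Let $b:X\to\mathbb Z$ have odd sum. For each $i$, the number

$$|E(G_i)\cap\partial X|+\sum_{v\in X}|d_i(v)-b(v)|$$

is odd, and so is at least 1. For fixed $v$, the integers $d_i(v)-b(v)$ differ by at most one, so no two have opposite signs. Their absolute values therefore sum to $|d(v)-kb(v)|$. Summing over $i$ gives $(C_X)$.

To obtain (1), let $b(v)$ be an odd integer nearest to $d(v)/k$ for $v\in A$, and an even integer nearest to $d(v)/k$ for $v\in X\setminus A$. ∎

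Balancing colours along trails is a classical technique; see, for example, [10]. What we need is that it can be done while preserving the *number* of odd colours at each vertex.

**Lemma 7.** *For every colouring there is a colouring that has the same number of odd colours at each vertex and satisfies $|d_i(v)-d_j(v)|\le2$ for all $v,i,j$.*

*Proof.* Among the colourings with the given numbers of odd colours, choose one minimizing $\sum_v\sum_i d_i(v)^2$. Put $D(v)=d_1(v)-d_2(v)$. Suppose for a contradiction, after renaming colours, that $D(u)\ge3$ for some vertex $u$.

At every vertex $v$, form $\min\{d_1(v),d_2(v)\}$ disjoint *mixed pairs* of half-edges, each with one half-edge of colour 1 and one of colour 2. This leaves $|D(v)|$ half-edges of these two colours, all of the same colour. At $u$, leave them unpaired. At each $v\ne u$, pair them with each other, leaving one unpaired if $D(v)$ is odd.

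Following the pairs decomposes the edges of colours 1 and 2 into cyclic trails and trails whose two ends are unpaired half-edges. Select trails of the second kind as follows.

- (a) If some trail has both ends at $u$, select it.
- (b) Otherwise, if $D(u)$ is odd, select one trail with an end at $u$.
- (c) Otherwise, select two trails with an end at $u$.

Interchange colours 1 and 2 on the selected trails.

Mixed pairs remain mixed, so $|D(v)|$ does not increase at any vertex. The value $D(u)$ drops by 4 in cases (a) and (c), and by 2 in case (b). Since it was at least 3, its absolute value strictly decreases. The identity $2(d_1^2+d_2^2)=(d_1+d_2)^2+D^2$ shows that the sum of squares strictly decreases.

It remains to check the numbers of odd colours. If $D(v)$ is odd, exactly one of colours 1 and 2 is odd at $v$, both before and after the interchange. If $D(v)$ is even, the selected trails have an even number of ends at $v$. So an even number of half-edges at $v$ change colour, and both parities are unchanged. This contradicts minimality. ∎

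**Proposition 8.** *$G$ has an equitable $k$-factorization if and only if it has a colouring with exactly $\omega(v)$ odd colours at each vertex $v$. In that case the factors can be chosen with sizes differing by at most one.*

*Proof.* Necessity was noted above. For sufficiency, apply Lemma 7.

Suppose the resulting colouring is not equitable at $v$. Then for some integer $a$ there are $x\ge1$ colours of degree $a-1$ and $y\ge1$ colours of degree $a+1$ at $v$, while all other colours have degree $a$. So $x+y$ of the colour degrees differ in parity from $a$.

On the other hand, $d(v)=ka+(y-x)$ with $|y-x|<k$. In the equitable partition of $d(v)$ into $k$ parts, exactly $|y-x|$ parts differ in parity from $a$. Both partitions have $\omega(v)$ odd parts, so $x+y=|y-x|$. This is impossible.

For the last assertion, take an equitable colouring minimizing $\sum_i|E(G_i)|^2$, and suppose that $|E(G_1)|\ge|E(G_2)|+2$. Form the mixed pairs as in Lemma 7. At most one half-edge of colour 1 or 2 is unpaired at each vertex, and all resulting trails alternate in colour. Some trail has one more edge of colour 1 than of colour 2. Interchanging its colours keeps the colouring equitable and decreases the sum, a contradiction. ∎

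## 4. Proof of Theorem 1

**Lemma 9.** *If $G$ is $k$-admissible, there are sets $T_1,\dots,T_k\subseteq V$ of even size such that each vertex $v$ lies in exactly $\omega(v)$ of them.*

*Proof.* Among all families of $k$ sets containing each $v$ exactly $\omega(v)$ times, choose one with the fewest sets of odd size. The number of odd sets is even, because $\sum\omega(v)\equiv\sum d(v)\equiv0\pmod2$. Suppose that it is at least two.

Moving a vertex of $T_i\triangle T_j$ from the set containing it to the other set changes the parity of both. Hence, in every optimal family, all odd sets are equal. Let $A$ be their common value in our family.

Suppose some even set $T_j$ has $|T_j\triangle A|\ge2$. Move one vertex between $T_j$ and one copy of $A$. The new family is still optimal. It contains a remaining copy of $A$ and an odd set different from $A$, which is impossible.

So every even set differs from $A$ in at most one vertex. Therefore

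$$\sum_{v\in A}(k-\omega(v))+\sum_{v\notin A}\omega(v)=\sum_{i=1}^k|T_i\triangle A|\le k-2.$$

This contradicts (1) with $X=V$. ∎

**Proposition 10.** *Let $G$ be $k$-admissible. Suppose that for all sets $T_1,\dots,T_{k-1}\subseteq V$ of even size there are pairwise disjoint edge sets $J_1,\dots,J_{k-1}$ such that $J_i$ is a $T_i$-join. Then $G$ has an equitable $k$-factorization.*

*Proof.* Take $T_1,\dots,T_k$ from Lemma 9. Give $J_i$ colour $i$ for $i<k$, and give all remaining edges colour $k$. Since $d(v)\equiv\omega(v)\pmod2$, colour $k$ is odd exactly on $T_k$. So exactly $\omega(v)$ colours are odd at each $v$, and Proposition 8 applies. ∎

*Proof of Theorem 1.* Necessity is Lemma 6. For sufficiency we correct parities inside trees, as in Jaeger's proof of the 4-flow theorem [11].

A spanning tree contains a $T$-join for every $T$ of even size: pair up the vertices of $T$ and take the symmetric difference of the corresponding tree paths. Choose $J_i$ inside the $i$th tree and apply Proposition 10. The statement about edge-connectivity follows from (A). ∎

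## 5. Proofs of Theorems 2, 4 and 5

*Splitting off* two edges $vu,vw$ replaces them by an edge $uw$, which is a loop if $u=w$. To *eliminate* a vertex $v$ of even degree, discard its loops, split off its other edges in pairs, and delete $v$.

The next lemma is a standard splitting argument; compare [22, 16]. We include the proof.

**Lemma 11.** *Let $H$ be a graph, let $T\subseteq V(H)$ have even size, and suppose that every $T$-cut has size in $\{r,r+2,r+4,\dots\}$. Then any vertex $v\notin T$ of even degree can be eliminated so that this property is preserved.*

*Proof.* Discard the loops at $v$. It suffices to find one pair that can be split off whenever $v$ still has an edge $vu$.

Call $X\subseteq V(H)-v$ *tight* if $|X\cap T|$ is odd and $|\partial X|=r$. For $X\not\ni v$, splitting off $vu,vw$ decreases $|\partial X|$ by 2 if $u,w\in X$, and otherwise leaves it unchanged. So the splitting is allowed unless some tight set contains both $u$ and $w$.

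If no tight set contains $u$, any second edge at $v$ will do. Otherwise, let $X$ be a maximal tight set containing $u$. Since $\partial(X+v)$ is a $T$-cut, we have $|\partial(X+v)|\ge|\partial X|$. Thus at most half of the edges at $v$ go to $X$, and there is an edge $vw$ with $w\notin X$.

Suppose that a tight set $Y$ contains $u$ and $w$. If $|X\cap Y\cap T|$ is odd, then so is $|(X\cup Y)\cap T|$. Submodularity gives

$$|\partial(X\cap Y)|+|\partial(X\cup Y)|\le2r.$$

Hence $X\cup Y$ is tight, contradicting maximality.

Otherwise, both $X\setminus Y$ and $Y\setminus X$ contain an odd number of vertices of $T$. The edge $uv$ joins $X\cap Y$ to the complement of $X\cup Y$, so

$$2r\le|\partial(X\setminus Y)|+|\partial(Y\setminus X)|\le|\partial X|+|\partial Y|-2=2r-2.$$

This is also a contradiction. So $vu,vw$ can be split off. ∎

After a sequence of eliminations, each remaining edge represents a trail of the original graph whose internal vertices have been eliminated. Each discarded loop represents a closed trail on eliminated vertices. Together these trails partition the original edge set.

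**Lemma 12.** *Let $H$ be a graph whose vertex set is partitioned as $W\cup R\cup\{z\}$. Suppose that:*

1. *every vertex of $W$ has even degree;*
2. *every vertex of $R$ has degree $k$ and is adjacent to $z$;*
3. *$|\partial Y|\ge k$ for every $Y\subseteq W\cup R$ with $|Y\cap R|$ odd.*

*Then $H$ has a colouring in which each of the $k$ colours has degree 1 at every vertex of $R$ and even degree at every vertex of $W$.*

*Proof.* Let $T$ be whichever of $R$ and $R+z$ has even size. The $T$-cuts are exactly the cuts in condition 3. Summing degrees over $Y$ shows that their sizes are congruent to $k$ modulo 2.

Use Lemma 11 with $r=k$ to eliminate all of $W$. This gives a graph $H'$ on $R+z$. Each $v\in R$ still has degree $k$ and is still adjacent to $z$. It has no loop, because $|\partial_{H'}\{v\}|\ge k$.

Thus $H'-z$ is loopless and has maximum degree at most $k-1$. The number of edges spanned by a set $Y\subseteq R$ of odd size is

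$$\tfrac12\bigl(k|Y|-|\partial_{H'}Y|\bigr)\le\tfrac12k(|Y|-1).$$

By (B), $H'-z$ has a proper $k$-edge-colouring. At each $v\in R$, assign the missing colours bijectively to the edges $vz$. Colour any loops at $z$ arbitrarily.

Now give each trail of $H$ the colour of the edge representing it, and give the discarded closed trails colour 1. This colouring has the required properties. ∎

*Proof of Theorem 2.* Necessity is Lemma 6. Conversely, assume that every $(C_X)$ holds. The degree hypothesis says that $\omega(v)\le k-1$ for all $v$.

Construct $H$ from $G$ by adding a vertex $z$ and, for each $v\in V$, a vertex $v'$. Join $v'$ to $v$ by $\omega(v)$ edges, and join $v'$ to $z$ by $k-\omega(v)\ge1$ edges. Put $W=V$ and $R=\{v':v\in V\}$. Conditions 1 and 2 of Lemma 12 hold.

For condition 3, write $Y=X\cup\{v':v\in A\}$, where $X,A\subseteq V$ and $|A|$ is odd. If some $v\in A$ is not in $X$, all $k$ edges at $v'$ lie in $\partial_HY$. Otherwise $A\subseteq X$, and $|\partial_HY|$ is exactly the left side of (1). In both cases $|\partial_HY|\ge k$.

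Take the colouring given by Lemma 12. The $\omega(v)$ edges $vv'$ have distinct colours, and every colour has even degree at $v$ in $H$. So exactly $\omega(v)$ colours are odd at $v$ in $G$. Proposition 8 gives an equitable $k$-factorization.

For the last assertion, let $G$ be $k$-admissible and $(k-2)$-edge-connected. We check $(C_X)$ for $\emptyset\ne X\ne V$. Some $b(v)$ is odd, and for this vertex $|d(v)-kb(v)|\ge1$. So the left side of $(C_X)$ is at least $k-1$. Modulo 2, it equals

$$|\partial X|+\sum_{v\in X}d(v)+k\sum_{v\in X}b(v)\equiv k.$$

It is therefore at least $k$. ∎

*Proof of Theorem 4.* We first find $k-1$ disjoint $T$-joins. This step is known, by work of DeVos and Seymour [4] and, for odd $k$, Shu, Zhang and Zhang [19]. We give a short proof by induction on $|T|$. The case $T=\emptyset$ is trivial.

Choose $r\in\{2k-2,2k-1\}$ with $r\equiv k\pmod2$. Every $T$-cut has size congruent to $k$ modulo 2, and hence size at least $r$.

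Join each $v\in T$ to a new vertex $v'$ by $r$ edges, and let $T'$ be the set of new vertices. All old vertices now have even degree, and every $T'$-cut has size in $\{r,r+2,\dots\}$. Eliminate the old vertices using Lemma 11. The result is an $r$-regular graph $H$ on $T'$ whose $T'$-cuts have size at least $r$. In particular, $H$ is loopless.

Since $|E(H)|\ge(k-1)|T'|$, there is a minimal set $S$ with $|S|\ge2$ that spans at least $(k-1)(|S|-1)$ edges. By minimality and (A), $H[S]$ has $k-1$ edge-disjoint spanning trees.

Contract $S$ to one vertex, and make that vertex a terminal exactly when $|S|$ is odd. The hypotheses of the theorem hold for the contracted graph, which has fewer terminals. By induction it has $k-1$ disjoint joins. Viewed in $H$, the $i$th join has the wrong parity at an even number of vertices, all in $S$. Correct these parities inside the $i$th tree.

This gives $k-1$ disjoint $T'$-joins of $H$. Expanding their edges into trails and deleting the edges $vv'$ gives $k-1$ disjoint $T$-joins of $G$.

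By the degree hypothesis, the remaining edges of $G$ also form a $T$-join. We now have a colouring with $k$ odd colours at each vertex of $T$ and none elsewhere. Apply Lemma 7. Every colour class remains a $T$-join. The colour degrees at each vertex differ by at most 2, so each is at distance less than 2 from their mean. ∎

*Proof of Theorem 5.* Add to $G$ a vertex $z$ and a vertex $v'$ for each $v\in V$. For each $v$, add $k-1$ edges $vv'$, one edge $v'z$, and $d(v)-k-1$ edges $vz$. Here $d$ denotes degree in $G$. In the new graph $H$, the vertex $v$ has degree $2d(v)-2$, and $v'$ has degree $k$.

We check condition 3 of Lemma 12 for $Y=X\cup\{v':v\in A\}$ with $|A|$ odd.

- If $A\not\subseteq X$, the cut contains all $k$ edges at some $v'$.
- If $A\subsetneq X$, the cut contains the $k-1$ edges $vv'$ for some $v\in X\setminus A$, and at least one edge to $z$.
- If $A=X$, let $e^+(X)$ be the number of edges of $G$ with an end in $X$. Then
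$$|\partial_HY|=|\partial_GX|+\sum_{v\in X}(d(v)-k)=2e^+(X)-k|X|\ge k.$$
For $|X|=1$, the last inequality follows from the minimum degree.

Take the colouring from Lemma 12 and restrict it to $G$. A colour is odd at $v$ whenever it occurs on an edge $vv'$ and on no edge $vz$. So at most $1+(d(v)-k-1)=d(v)-k$ colours are even at $v$. This remains true after applying Lemma 7.

Suppose that some colour is then missing at $v$. All colour degrees at $v$ lie in $\{0,1,2\}$, say with $x\ge1$ zeros and $y$ twos. Then $x+y\le d(v)-k=y-x$, a contradiction. So every colour class is an edge cover. ∎

## 6. Proof of Theorem 3

By Proposition 10, it suffices to prove the following.

**Theorem 13.** *For every $\varepsilon>0$ there is $c>0$ with the following property. Let $G$ have edge-connectivity at least $(1+\varepsilon)k$ and $n\le e^{ck}$ vertices. For any sets $T_1,\dots,T_k\subseteq V$ of even size, there are pairwise disjoint edge sets $J_1,\dots,J_k$ such that $J_i$ is a $T_i$-join.*

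We remove random joins one at a time and show that the edge-connectivity falls by about one per step. In this section a *cut* is a set $\partial X$ with $\emptyset\ne X\ne V$.

The next lemma adapts a device of Karlin, Klein, Oveis Gharan and Zhang [14]: sample independent trees, and double the tree edges whose fundamental cuts are underused.

**Lemma 14.** *For every $\theta\in(0,1)$ there is an integer $t$ with the following property. Let $L$ be a graph on at least two vertices with edge-connectivity at least $\ell$, where $\ell>2$ is real. For every $T\subseteq V(L)$ of even size, there is a random $T$-join $J$ such that*

$$\Pr[e\in J]\le\frac{1+\theta}{\ell}\quad\text{and}\quad\Pr[S\subseteq J]\le\Bigl(\frac{2t}{\ell}\Bigr)^{|S|}$$

*for all edges $e$ and all edge sets $S$.*

*Proof.* Put $\gamma=\theta/2$, $p=2/\ell$ and $t=1+\lceil8/\gamma^3\rceil$.

By (A), the graph obtained by doubling every edge of $L$ has $\lceil\ell\rceil$ edge-disjoint spanning trees. Averaging them gives a convex combination $y$ of spanning trees of $L$ with $y_e\le p$ for all $e$. Take a random tree $F$ as in (D).

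Independently add each edge $e$ with probability $q_e$, where $q_e+(1-q_e)y_e=p$. The result is a connected spanning subgraph $C$ with $\Pr[e\in C]=p$. Expanding the following product and using (D) gives

$$\Pr[S\subseteq C]=\mathbb E\prod_{e\in S}\bigl(q_e+(1-q_e)\mathbf 1_{e\in F}\bigr)\le p^{|S|}.\tag{2}$$

Let $C_1,\dots,C_t$ be independent copies of $C$. Call a cut $D$ of $L$ *light* if $\sum_i|C_i\cap D|<(2-\gamma)t$. A bridge $e$ of $C_i$ determines a cut of $L$, whose sides are the two components of $C_i-e$. Let $B_i$ be the set of bridges of $C_i$ that determine light cuts. Define

$$x=\frac1{(2-\gamma)t}\sum_{i=1}^t(\mathbf 1_{C_i}+\mathbf 1_{B_i}).$$

We claim that $x$ has sum at least 1 on every cut $D$. This is immediate if $D$ is not light. If $D$ is light, each $C_i$ either has at least two edges in $D$, or has exactly one, which then belongs to $B_i$. So each index $i$ contributes at least 2 before normalization, and the claim follows.

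Given $C_1,\dots,C_t$, use (C) to choose a random $T$-join $J$ with inclusion probabilities at most $x$. Then $J\subseteq\bigcup_iC_i$ almost surely. There are $t^{|S|}$ ways to assign the edges of $S$ to the subgraphs $C_i$. So (2) and independence give $\Pr[S\subseteq J]\le(tp)^{|S|}$, which is the second bound.

For the first bound, condition on $C_i$, and let $e$ be a bridge of $C_i$ with cut $D$. The variable $Y=\sum_{j\ne i}|C_j\cap D|$ has mean $\mu\ge2(t-1)$. By (2) with $|S|=2$, its variance is at most $\mu$. Since $t\ge4/\gamma$, we have $(2-\gamma)t\le(1-\gamma/4)\mu$. Chebyshev's inequality gives

$$\Pr[D\text{ is light}\mid C_i]\le\frac{16}{\gamma^2\mu}\le\gamma.$$

Hence $\Pr[e\in B_i]\le\gamma p$, and

$$\Pr[e\in J]\le\mathbb E\,x_e\le\frac{2(1+\gamma)}{(2-\gamma)\ell}\le\frac{1+\theta}{\ell}.\qquad∎$$

We need two estimates for this random join.

**Small cuts.** Let $D$ be a cut with $\ell\le|D|\le3\ell$, and put $h=e^\eta-1$ for $\eta>0$. Then

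$$\mathbb E\,e^{\eta|J\cap D|}=\sum_{S\subseteq D}h^{|S|}\Pr[S\subseteq J]\le1+h(1+\theta)\frac{|D|}{\ell}+\sum_{s\ge2}\frac{(6th)^s}{s!}.$$

As $\eta\to0$, the right side is $1+\eta(1+\theta)|D|/\ell+O(\eta^2)$, with an implied constant depending only on $\theta$. Since $|D|/\ell\ge1$, there is $\eta_0=\eta_0(\theta)>0$ such that

$$\mathbb E\,e^{\eta|J\cap D|}\le\exp\bigl(\eta(1+2\theta)|D|/\ell\bigr)\qquad\text{for }0<\eta\le\eta_0.\tag{3}$$

**All cuts.** Suppose that $\ell\ge2t(2e)^3$ and $n^4e^{-\ell}\le1/2$, where $n=|V(L)|$. For every cut $D$,

$$\Pr\bigl[|J\cap D|>|D|/3\bigr]\le2^{|D|}(2t/\ell)^{|D|/3}\le e^{-|D|}.$$

Group the cuts according to the integer $\alpha\ge1$ with $\alpha\ell\le|D|<(\alpha+1)\ell$. By (E),

$$\Pr\bigl[|J\cap D|>|D|/3\text{ for some cut }D\bigr]\le\sum_{\alpha\ge1}n^{2(\alpha+1)}e^{-\alpha\ell}\le2n^4e^{-\ell}.\tag{4}$$

*Proof of Theorem 13.* We may assume that $\varepsilon\le1$ and $n\ge2$. Then $k\ge(\ln2)/c$, so taking $c$ small forces $k$ to be large in terms of $\varepsilon$. Put

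$$\theta=\frac\varepsilon8,\qquad \ell_j=\Bigl(1+\frac\varepsilon2\Bigr)k-(1+2\theta)j,\qquad a=\frac{\eta_0\varepsilon k}{4}.$$

For $0\le j\le k$, we have $\ell_j\ge\varepsilon k/4$, and so $a/\ell_j\le\eta_0$. If $c$ is small enough, the assumptions of (4) hold for every $\ell=\ell_j$.

*The process.* Fix a root vertex, and let $X$ range over the nonempty vertex sets avoiding it. Start with $L_0=G$. Given $L_j$, define

$$\rho_j(X)=\frac{|\partial_{L_j}X|}{\ell_j}.$$

Stop if $j=k$ or if some $\rho_j(X)<1$. Otherwise, choose a $T_{j+1}$-join $J_{j+1}$ of $L_j$ by Lemma 14 with $\ell=\ell_j$, and put $L_{j+1}=L_j-J_{j+1}$.

It suffices to show that the process reaches time $k$ with positive probability. Initially, for every $X$,

$$\rho_0(X)\ge\frac{1+\varepsilon}{1+\varepsilon/2}\ge1+\frac\varepsilon3.$$

*A supermartingale.* Suppose that the process continues at time $j$ and that $\rho_j(X)\le3$. Let $D=\partial_{L_j}X$. Applying (3) with $\eta=a/\ell_{j+1}$, conditionally on the history, gives

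$$\mathbb E\,e^{-a\rho_{j+1}(X)}\le\exp\Bigl(-\frac{a|D|}{\ell_{j+1}}\Bigl(1-\frac{1+2\theta}{\ell_j}\Bigr)\Bigr)=e^{-a\rho_j(X)}.\tag{5}$$

Let $\mathcal E(i,X)$ be the event that all of the following hold:

- the process continues at time $i$;
- $1+\varepsilon/3\le\rho_i(X)\le3$;
- afterwards, $\rho_j(X)$ falls below 1 before it exceeds 3.

Condition on a history up to time $i$ that satisfies the first two conditions. By (5), the sequence $e^{-a\rho_j(X)}$, $j\ge i$, is a nonnegative supermartingale if we stop it when the process ends or when $\rho_j(X)$ exceeds 3. By Markov's inequality at the stopping time, $\mathcal E(i,X)$ has conditional probability at most $e^{-a\varepsilon/3}$.

Whenever the process continues at time $i$, (E) shows that at most $n^6$ sets $X$ satisfy $\rho_i(X)\le3$. So the probability that some $\mathcal E(i,X)$ occurs is at most $kn^6e^{-a\varepsilon/3}$.

*Conclusion.* Call a step *bad* if it removes more than a third of some cut. By (4), the probability that some step is bad is at most $2kn^4e^{-\varepsilon k/4}$.

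Suppose that no step is bad and that the process stops at a time $\tau<k$, with $\rho_\tau(X)<1$. Then $\rho_{j+1}(X)\ge\frac23\rho_j(X)$ for all $j<\tau$. Let $i$ be the least index such that $\rho_j(X)\le3$ for all $i\le j\le\tau$.

Either $i=0$, or $\rho_{i-1}(X)>3$ and hence $\rho_i(X)>2$. In both cases $\rho_i(X)\ge1+\varepsilon/3$. So $i<\tau$, and $\mathcal E(i,X)$ occurs.

The probability of stopping before time $k$ is therefore at most

$$kn^6e^{-\eta_0\varepsilon^2k/12}+2kn^4e^{-\varepsilon k/4}.$$

Since $n\le e^{ck}$ and $k\ge(\ln2)/c$, this is less than 1 when $c$ is small enough in terms of $\varepsilon$. This proves Theorem 13, and hence Theorem 3. ∎

## 7. Sharpness and the remaining gap

Take a triangle $uvw$ in which $uv$ and $uw$ have multiplicity $k+1$, and $vw$ has multiplicity $k-1$. For $0\le m\le k-2$, let $S_m$ consist of two copies of this triangle, with $m$ edges joining the two copies of $u$.

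The graph $S_m$ has $m$ edge-disjoint spanning trees, and so is $m$-edge-connected. Its degrees are $d(v)=d(w)=2k$ and $d(u)=2k+2+m$. Condition (Z) holds with $Z$ equal to one triangle, so $S_m$ is $k$-admissible.

Now let $X$ be one triangle, and put $b(u)=3$ and $b(v)=b(w)=2$. The left side of $(C_X)$ equals

$$m+(k-2-m)=k-2.$$

By Lemma 6, $S_m$ has no equitable $k$-factorization. This gives three conclusions, each valid even under (Z).

- The graph $S_{k-2}$ shows that $k-2$ spanning trees do not suffice in Theorem 1.
- For $k\ge3$, the degrees of $S_{k-3}$ are $2k$ and $3k-1$. So edge-connectivity $k-3$ does not suffice in Theorem 2.
- The graph $S_{k-2}$ has six vertices. So $1+\varepsilon$ cannot be replaced by any constant less than 1 in Theorem 3.

The Petersen graph satisfies every $(C_X)$ for $k=3$, but has no equitable 3-factorization. Thus the degree hypothesis of Theorem 2 cannot be dropped, and the edge-connectivity bound $2k-2$ in Theorem 1 is sharp for $k=3$.

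We have not determined the least edge-connectivity that suffices for all $k$-admissible graphs when $k\ge4$. It lies between $k-1$ and $2k-2$. By Theorems 2 and 3, a $k$-admissible graph with edge-connectivity at least $(1+\varepsilon)k$ and no equitable $k$-factorization must have exponentially many vertices, and must have a vertex whose degree is an odd multiple of $k$. For background on the orientation problem and on packing joins, see [15] and [18], respectively.
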